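# Exact criteria for exceptional times in dynamical random covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jonasson and Steif studied random arcs on the circle that move by Brownian motion or are resampled at Poisson times. For lengths of order $1/n$ they gave sufficient conditions for the existence, and for the absence, of exceptional times. We prove a necessary and sufficient condition for any Borel space–time set to contain a point covered only finitely often. It holds in both models, for every decreasing sequence of lengths, and for homothets of any convex body in any dimension. For volumes of order $1/n$, under Brownian motion or resampling at polynomially growing rates, we also find the exact condition for times of complete covering to exist. These results answer the four questions at the end of their paper.

## 1. Introduction

### 1.1 The models

Write $|x|$ for the distance from $x\in\mathbb T^d$ to $0$, and $|E|$ for the volume of $E$. Let $B\subset\mathbb R^d$ be a bounded open convex set containing $0$, with volume $1$ and diameter $D$. Let $\ell_1\ge\ell_2\ge\dots>0$ tend to $0$. Deleting finitely many terms, we assume $D\ell_1\le1/2$. Put
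$$I_n(t)=U_n(t)+\ell_nB,\qquad v_n=\ell_n^d\le\tfrac12,\qquad L_n=v_1+\dots+v_n .$$
The $U_n$ are independent stationary processes on $\mathbb T^d$, of one of two kinds.

- **Brownian model:** $U_n$ is a standard Brownian motion started uniformly.
- **Poisson model** with parameter $\alpha\ge0$: $U_n$ is resampled uniformly at rate $\lambda_n=\ell_n^{-\alpha}$, and is right-continuous.

Let $F_t$ be the set of points lying in only finitely many $I_n(t)$. Put $\Omega=[0,1]\times\mathbb T^d$ and $F=\{(t,x)\in\Omega:x\in F_t\}$. The models of Jonasson and Steif [JS] are the case $d=1$, $B=(-\frac12,\frac12)$.

### 1.2 Previous results

At a fixed time, Shepp [S] proved that the circle is covered if and only if $\sum e^{L_n}/n^2=\infty$. Kahane [Ka] gave a capacity criterion for covering compact subsets of the circle, and treated homothetic simplices in higher dimensions. Anttila and Myllyoja [AM] extended the one-dimensional criterion to analytic sets and arbitrary laws of the centres. Zhou [Z] recently found the exact criterion for covering the whole of $\mathbb T^d$ by Euclidean balls.

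For the dynamical models, the best results I know of are those of [JS]. For $d=1$ and $\ell_n\asymp1/n$, they give an exact criterion for a fixed point in the Poisson model. In the other cases they leave a gap:

| Model | Event at some time $t$ | Occurs if | Does not occur if |
|---|---|---|---|
| Brownian | $x\in F_t$, $x$ fixed | $\sum e^{L_n}/n^3<\infty$ | $\liminf n^2e^{-L_n}<\infty$ |
| Brownian | $F_t\ne\emptyset$ | $\sum e^{L_n}/n^4<\infty$ | $\liminf n^3e^{-L_n}<\infty$ |
| Poisson, $\alpha>0$ | $F_t\ne\emptyset$ | $\sum e^{L_n}/n^{2+\alpha}<\infty$ | $\liminf n^{1+\alpha}e^{-L_n}<\infty$ |
| Poisson, $\alpha=0$ | $F_t\ne\emptyset$ | $\sum e^{L_n}/(n^2\log n)<\infty$ | $\liminf n(\log n)e^{-L_n}<\infty$ |

They ask four questions.

1. Are there exceptional times when $\ell_n=1/n$ and $\alpha=0$?
2. Are their upper bounds for the dimensions of the two projections of $F$ in the Brownian model sharp?
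3. If $\ell_n=c/n$ with $c<1$, can $F_t$ be empty at some time?
4. Which sets of times contain exceptional times?

### 1.3 New results

Define
$$S_n=\sum_{k\le n}\ell_k^{d-1},\qquad 
\Lambda_n=\begin{cases}S_n^2&\text{(Brownian)},\\ \sum_{k\le n}v_k\lambda_k&\text{(Poisson)}.\end{cases}$$
On the circle, $S_n=n$. Put $h_n(t,x)=P\big(0\in I_n(0),\ x\in I_n(|t|)\big)$ and
$$H=\sum_nh_n,\qquad \Phi(t,x)=\exp\Big(\sum_{n:\ \Lambda_n|t|\le1,\ S_n|x|\le1}v_n\Big).$$
The energy of a measure $\mu$ for a kernel $k$ is $[k]_\mu=\iint k(z-z')\,d\mu(z)\,d\mu(z')$.

**Theorem 1.** In either model, for every sequence $(\ell_n)$ as above and every Borel set $K\subset\Omega$, the probability $P(F\cap K\neq\emptyset)$ is $0$ or $1$. The following are equivalent:

- (i) $F\cap K\ne\emptyset$ almost surely.
- (ii) $[\Phi]_\mu<\infty$ for some probability measure $\mu$ on $K$.
- (iii) $[e^H]_\mu<\infty$ for some probability measure $\mu$ on $K$.

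Taking $K=T\times\{x\}$ and $K=T\times\mathbb T^d$ answers Question 4 for both kinds of exceptional times in the table. The static case $K=\{0\}\times X$ extends Zhou's theorem from balls to all convex bodies, and from the whole torus to all Borel sets.

For explicit criteria, put
$$\Sigma(a,b)=\sum_n\frac{v_ne^{L_n}}{\Lambda_n^a\,S_n^b}.$$
Call a compact set *$a$-regular* if it carries a probability measure giving mass $\asymp r^a$ to every ball of radius $r\le1$ centred in the set. A point is $0$-regular.

**Corollary 2.** Let $T\subset[0,1]$ be $a$-regular and $X\subset\mathbb T^d$ be $b$-regular. Then $F$ meets $T\times X$ almost surely if and only if $\Sigma(a,b)<\infty$. In particular, on the circle and for every sequence $(\ell_n)$, the exact conditions are:

| | $\exists t:\ x\in F_t$ ($x$ fixed) | $\exists t:\ F_t\neq\emptyset$ |
|---|---|---|
| Brownian | $\sum e^{L_n}/n^3<\infty$ | $\sum e^{L_n}/n^4<\infty$ |
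| Poisson | $\sum \ell_ne^{L_n}/\Lambda_n<\infty$ | $\sum \ell_ne^{L_n}/(n\Lambda_n)<\infty$ |

In the Poisson model with $\ell_n\asymp1/n$, we have $\Lambda_n\asymp n^\alpha$ for $\alpha>0$ and $\Lambda_n\asymp\log n$ for $\alpha=0$. So all four series conditions of [JS] are necessary. For $\ell_n=1/n$ and $\alpha=0$ the series is comparable to $\sum1/(n\log n)=\infty$, and the answer to Question 1 is no.

**Theorem 3.** With the convention $\sup\emptyset=\dim_H\emptyset=0$, almost surely
$$\dim_H\{t\in[0,1]:F_t\ne\emptyset\}=\sup\{s\in(0,1):\Sigma(1-s,d)<\infty\},$$
$$\dim_H\bigcup_{t\in[0,1]}F_t=\sup\{s\in(0,d):\Sigma(1,d-s)<\infty\}.$$

Let $\beta_0=\inf\{\beta:\sum e^{L_n}/n^{1+\beta}<\infty\}$. In the Brownian model on the circle, the two dimensions are $\min\{1,(3-\beta_0)_+/2\}$ and $\min\{1,(3-\beta_0)_+\}$. So the answer to Question 2 is yes. In the Poisson model with $\alpha>0$ and $\ell_n\asymp 1/n$, they are $\min\{1,(1+\alpha-\beta_0)_+/\alpha\}$ and $\min\{1,(1+\alpha-\beta_0)_+\}$.

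The last theorem concerns exceptional times of complete covering, for which [JS] have no results.

**Theorem 4.** Assume $v_n\asymp1/n$. For $i\geq 1$ put
$$n_i=2^{2^i},\qquad R_i=\sum_{n_i<k\le n_{i+1}}\frac{e^{L_k}}{k^2}.$$

- (a) If $\sum_i\sqrt{2^iR_i}<\infty$, then in either model, almost surely $F_t\ne\emptyset$ for all $t\in[0,1]$.
- (b) If $\sum_i\sqrt{2^iR_i}=\infty$, then in the Brownian model, and in the Poisson model with $\alpha>0$, the set $\{t\in[0,1]:F_t=\emptyset\}$ almost surely contains a dense $G_\delta$.

Part (a) shows that the answer to Question 3 is no, for every $c<1$. Exceptional covering times do occur for other sequences. If $v_n=1/n-\gamma/(n\log n)$ for large $n$, then $R_i\asymp2^{i(1-\gamma)}$. The torus is covered at a fixed time if and only if $\gamma\le1$. In the models of (b), it is covered at some time if and only if $\gamma\le2$. I do not claim a converse to (a) when $\alpha=0$.

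### 1.4 Methods and credit

The main step is Lemma 7, which compares arbitrary independent random sets with percolation on a tree. It replaces the sets one at a time, as in Lindeberg's method. No Markov property or Poissonization is needed, and in particular we avoid the conditioning at the first exceptional time that obstructed [JS]. Lyons's theorem [L] then applies.

The use of that theorem in Euclidean space, and the codimension argument for Theorem 3, follow Peres [P] and Hawkes [H]. The second moment argument goes back to Billard and Kahane. The spatial scale $1/S_n$, and static estimates for balls like those in Section 2, also appear in [Z].

Dynamical percolation on trees has analogous results. Khoshnevisan [Kh] proved a space–time capacity criterion. Peres, Schramm and Steif [PSS] found the counterpart of the threshold $\gamma=2$ on spherically symmetric trees.

Constants $c,C$ may depend on the model, on $B$ and on the sequence.

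## 2. Geometric estimates

Let $A_n$ be the interior in $\Omega$ of $\{(t,x):x\in I_n(t)\}$. Taking the interior matters only at the update times of $U_n$ in the Poisson model. Almost surely no two indices share an update time. Hence, almost surely,
$$F=\bigcup_N\Big(\Omega\setminus\bigcup_{k>N}A_k\Big),\tag{1}$$
an increasing union of compact sets. Also $P(z\in A_n)=v_n$ and $P(z,z'\in A_n)=h_n(z-z')$.

We use convexity in two ways. First, if $B$ contains the closed ball $\bar B(0,\delta)$, then $(\ell-r/\delta)B+\bar B(0,r)\subset\ell B$ for $r<\delta\ell$. So for all $r\ge0$,
$$|\{y:\bar B(x,r)\subset y+\ell_kB\}|\ge(\ell_k-r/\delta)_+^d\ge v_k-C\ell_k^{d-1}r.\tag{2}$$
Second, on the torus,
$$\omega_n(x):=|\ell_nB\cap(\ell_nB+x)|\le v_n\Big(1-\frac{|x|}{D\ell_n}\Big)_+.\tag{3}$$
Indeed, only the shortest lift of $x$ can contribute. A chord of $\ell_nB$ parallel to that lift, of length $u\le D\ell_n$, contributes $(u-|x|)_+\le u(1-|x|/(D\ell_n))_+$. Integrating over chords gives (3).

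Define
$$\rho_n(t,x)=\max\{\sqrt{\Lambda_n|t|},\,S_n|x|\},\qquad w_n=e^{L_n}-e^{L_{n-1}}\asymp v_ne^{L_n},$$
where $L_0=0$. Since $\rho_n$ increases with $n$,
$$\Phi=1+\sum_nw_n\mathbf 1\{\rho_n\le1\}.$$
For $M\le\infty$ put
$$\Psi_M=1+\sum_{n\le M}w_n(1+\rho_n)^{-d-3}.$$

**Lemma 5.** Let $Q\subset\Omega$ be nonempty and $\sigma$-compact, with $\rho_n(z-z')\le1$ for all $z,z'\in Q$. Then
$$\sum_{k\le n}\big(v_k-P(Q\subset A_k)\big)\le C.$$
Consequently $\Phi\le Ce^H$.

*Proof.* We have $Q\subset[t_0,t_0+\tau]\times\bar B(x_0,1/S_n)$ for some $t_0$, $x_0$ and $\tau\le1/\Lambda_n$.

In the Brownian model, condition on the increments of $U_k$ after $t_0$. They are independent of the uniform point $U_k(t_0)$. Apply (2) with $r$ equal to $1/S_n$ plus the maximal displacement during $[t_0,t_0+\tau]$. As $Er\le C/S_n$, the $k$th summand is at most $C\ell_k^{d-1}/S_n$.

In the Poisson model, require that there be no update in this interval. This gives $P(Q\subset A_k)\ge e^{-\lambda_k\tau}(v_k-C\ell_k^{d-1}/S_n)$. So the $k$th summand is at most $v_k\lambda_k/\Lambda_n+C\ell_k^{d-1}/S_n$.

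Summing over $k\le n$ proves the first assertion. Applied to two-point sets, it gives $H\ge L_n-C$ wherever $\rho_n\le1$, which is the second. ∎

**Lemma 6.** If $\sum v_n^2<\infty$, then $e^H\le C\Psi_\infty$.

*Proof.* For $a_n\ge0$, telescoping gives
$$e^{\sum a_n}\le1+\sum_na_ne^{a_1+\dots+a_n}.\tag{4}$$
Fix $(t,x)$ with $0\le t\le1$.

*Poisson model.* Conditioning on whether an update occurs, (3) gives $h_n(t,x)\le a_n+v_n^2$, where
$$a_n=v_ne^{-\lambda_nt}\Big(1-\frac{|x|}{D\ell_n}\Big)_+.$$
Suppose $a_n>0$. For $k\le n$ we have $|x|<D\ell_k$ and $1-e^{-\lambda_kt}\ge\lambda_kt/(1+\lambda_nt)$. Thus
$$L_n-\sum_{k\le n}a_k\ge\max\Big\{\frac{S_n|x|}D,\ \frac{\Lambda_nt}{1+\lambda_nt}\Big\}.$$
Bound the maximum below by the average. By the AM–GM inequality,
$$\lambda_nt+\frac{\Lambda_nt}{2(1+\lambda_nt)}\ge\sqrt{2\Lambda_nt}-1 .$$
Therefore
$$a_ne^{a_1+\dots+a_n}\le v_ne^{L_n}\exp\Big(1-\sqrt{2\Lambda_nt}-\frac{S_n|x|}{2D}\Big)\le Cw_n(1+\rho_n)^{-d-3}.$$
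Now apply (4).

*Brownian model.* Put $f(r)=\sum_nv_n(1-r/(D\ell_n))_+$. If the $n$th term is nonzero, the $n$th partial sum equals $L_n-S_nr/D$. By (4),
$$e^{f(r)}\le1+\sum_nv_ne^{L_n}e^{-S_nr/D}.\tag{5}$$
Let $W$ be Brownian motion on $\mathbb T^d$ started at $0$. Then $h_n(t,x)=E\,\omega_n(x-W_t)$, so $H(t,x)\le Ef(|x-W_t|)$ by (3).

Let $\rho=\max\{\sqrt t,|x|\}$, so that $\rho_n(t,x)=S_n\rho$. If $\rho=0$, then $e^H=\Psi_\infty$ at this point. Otherwise put $V=\min\{1,|x-W_t|/\rho\}$. We claim that $E\log(1/V)\le C$.

For $t=0$ we have $V=1$. For $t>0$, the density of $W_t$ at $y$ is at most $Ct^{-d/2}e^{-c|y|^2/t}$. On the ball $|y-x|\le\rho/2$ this is at most $C\rho^{-d}$, because either $\rho=\sqrt t$ or $|y|\ge\rho/2$. Hence $P(V\le u)\le Cu^d$ for $u\le1/2$, which proves the claim.

Apply Jensen's inequality to $f(|x-W_t|)+(d+3)\log V$, and then use (5) and $|x-W_t|\ge\rho V$:
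$$e^{H(t,x)}\le C\,E\big[V^{d+3}e^{f(|x-W_t|)}\big]\le C+C\sum_nv_ne^{L_n}E\big[V^{d+3}e^{-S_n\rho V/D}\big].$$
Finally, $u^{d+3}e^{-au}\le C(1+a)^{-d-3}$ for $0\le u\le1$ and $a\ge0$. ∎

### Partitions

Let $\mathcal P_0=\{\Omega\}$. For $n\ge1$, let $\mathcal P_n$ partition $\Omega$ into products of a dyadic time interval and a dyadic cube. The cells are half-open, except at $t=1$. The time side and the space side are the largest numbers $2^{-j}$, $j\ge0$, not exceeding $1/\Lambda_n$ and $1/(\sqrt d\,S_n)$ respectively.

Each partition refines the previous one. Lemma 5 applies to every cell of $\mathcal P_n$, and $\#\mathcal P_n\le C\Lambda_nS_n^d$. For a probability measure $\mu$ put
$$\mathcal E_M(\mu)=1+\sum_{1\le n\le M}w_n\sum_{Q\in\mathcal P_n}\mu(Q)^2 .$$
Then, for all $M\le\infty$,
$$\mathcal E_\infty(\mu)\le[\Phi]_\mu\le2^{d+3}[\Psi_\infty]_\mu,\qquad[\Psi_M]_\mu\le C\,\mathcal E_M(\mu).\tag{6}$$
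The first two inequalities are immediate. For the last, note that for $r\geq1$ at most $Cr^{d+2}$ cells $Q'\in\mathcal P_n$ come within $\rho_n$-distance $r$ of a given cell $Q$. Hence
$$\sum_{Q'}\ \sup_{z\in Q,\,z'\in Q'}(1+\rho_n(z-z'))^{-d-3}\le C.$$
Combine this with $2\mu(Q)\mu(Q')\le\mu(Q)^2+\mu(Q')^2$.

## 3. Comparison with tree percolation

We use the following result; see [L], or [BPP, §4].

**Lyons's theorem.** Retain the edges of a finite rooted tree independently, with arbitrary positive probabilities. Let $\pi(u)$ be the probability that the vertex $u$ is connected to the root. Let $a\wedge b$ be the last common ancestor of $a$ and $b$. Then the probability that some leaf is connected to the root is at most $2\operatorname{Cap}(\pi)$, where
$$\operatorname{Cap}(\pi)^{-1}=\min_\nu\sum_{a,b}\frac{\nu(a)\nu(b)}{\pi(a\wedge b)}$$
and $\nu$ ranges over probability measures on the leaves.

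Fix a nonempty compact $K\subset\Omega$ and integers $N<M$. Form the tree whose vertices at level $n\le M$ are the cells of $\mathcal P_n$ meeting $K$, with edges given by inclusion. Cells at different levels count as different vertices. Put $p_k(Q)=P(Q\subset A_k)$ for a non-root vertex $Q$, and $p_k=0$ at the root. Then $p_k$ increases along paths from the root, and $p_k\le v_k$. Set
$$\pi(Q)=\prod_{N<k\le M}(1-p_k(Q)).$$

**Lemma 7.**
$$P\Big(K\not\subset\bigcup_{N<k\le M}A_k\Big)\le2\operatorname{Cap}(\pi)+\sum_{N<k\le M}v_k^2 .$$

*Proof.* Independently of everything else, give each non-root vertex $Q$, with parent $Q^-$, a *$k$-mark* with probability
$$\frac{p_k(Q)-p_k(Q^-)}{1-p_k(Q^-)}.$$
The path from the root to $Q$ then contains a $k$-mark with probability $p_k(Q)$. Let $\widetilde{\mathcal C}_k$ be the set of leaves whose path from the root contains a $k$-mark. Let $\mathcal C_k$ be the set of leaves contained in $A_k$. We claim that every deterministic set $T$ of leaves satisfies
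$$P(T\subset\widetilde{\mathcal C}_k)\le P(T\subset\mathcal C_k)+v_k^2.\tag{7}$$

We may assume $T\neq\emptyset$. Let $Q$ be its last common ancestor. Then $P(T\subset\mathcal C_k)\ge p_k(Q)$. If $T$ is a single leaf, the left side of (7) equals $p_k(Q)$.

Otherwise choose $a,b\in T$ with $a\wedge b=Q$. If $T\subset\widetilde{\mathcal C}_k$, then either the path to $Q$ has a $k$-mark, or both paths from $Q$ to $a$ and from $Q$ to $b$, with $Q$ excluded, have one. These two paths are disjoint, and each has a $k$-mark with probability at most $v_k$. This proves (7).

Now replace the sets $\widetilde{\mathcal C}_k$ by the sets $\mathcal C_k$, one index at a time. At step $k$, condition on the sets with other indices, and apply (7) to the set $T$ of leaves that they fail to cover. The probability that all leaves are covered drops by at most $v_k^2$. Hence
$$P\Big(\bigcup_k\mathcal C_k\text{ misses a leaf}\Big)\le P\Big(\bigcup_k\widetilde{\mathcal C}_k\text{ misses a leaf}\Big)+\sum_kv_k^2 .$$
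The event on the left occurs whenever $K$ is not covered. For the right side, retain the edge $Q^-Q$ when $Q$ has no mark. This is independent percolation with connection probabilities $\pi$, so Lyons's theorem finishes the proof. ∎

## 4. Proofs of Theorem 1, Corollary 2 and Theorem 3

### Proof of Theorem 1

The first assertion is Kolmogorov's zero–one law. By Choquet's capacitability theorem, the probability that a random compact set meets a Borel set $K$ is the supremum of the probabilities of meeting compact subsets of $K$. By (1), condition (i) therefore holds for $K$ exactly when it holds for some compact subset. The same is true of (ii) and (iii), by inner regularity. So assume that $K$ is compact and nonempty. Lemma 5 gives (iii)⇒(ii).

**Case $\sum v_n^2=\infty$.** For infinitely many $n$ we have $v_n\ge n^{-2/3}$. For these $n$, $L_n\ge n^{1/3}$ and $\#\mathcal P_n\le Cn^C$. So $e^{-L_n}\#\mathcal P_n\to0$ along a subsequence.

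By Cauchy–Schwarz, $\mathcal E_n(\mu)\ge e^{L_n}/\#\mathcal P_n$ for every $\mu$. Thus (ii) and (iii) fail. By Lemma 5, the probability that some cell of $\mathcal P_n$ is contained in no $A_k$ with $N<k\le n$ is at most $Ce^{L_N-L_n}\#\mathcal P_n$. Thus $F=\emptyset$ almost surely, and (i) fails too.

From now on assume $\sum v_n^2<\infty$. Lemma 6 and (6) give (ii)⇒(iii).

**(iii)⇒(i).** The variable
$$Y_n=\int\prod_{k\le n}\frac{\mathbf 1\{z\notin A_k\}}{1-v_k}\,d\mu(z)$$
has mean $1$. For $0\le h\le v\le\frac12$ we have $(1-2v+h)/(1-v)^2\le e^{h+6v^2}$. Hence $EY_n^2\le C[e^H]_\mu$, and $P(Y_n>0)\ge 1/EY_n^2$ is bounded below. By compactness, $K\setminus\bigcup_kA_k\neq\emptyset$ with positive probability. The zero–one law gives (i).

**(i)⇒(ii).** Suppose (ii) fails. Let $e_M=\inf_\mu\mathcal E_M(\mu)$, the infimum being over probability measures on $K$. This sequence is nondecreasing, and we claim that $e_M\to\infty$.

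If not, (6) gives measures $\mu_M$ with $\sup_M[\Psi_M]_{\mu_M}<\infty$. Let $\mu$ be a weak subsequential limit. The kernels $\Psi_j$ are continuous and increase with $j$, so $\sup_j[\Psi_j]_\mu<\infty$. Monotone convergence and (6) give $[\Phi]_\mu<\infty$, a contradiction.

Consider the tree of Section 3. By Lemma 5, a vertex $Q$ at level $n$ satisfies
$$\frac1{\pi(Q)}\ge c\,e^{L_n-L_N}=c\,e^{-L_N}\Big(1+\sum_{j\le n}w_j\Big).$$
Given a probability measure $\nu$ on the leaves, let $\mu$ put mass $\nu(a)$ at a point of $a\cap K$ for each leaf $a$. Then
$$\sum_{a,b}\frac{\nu(a)\nu(b)}{\pi(a\wedge b)}\ge c\,e^{-L_N}\mathcal E_M(\mu)\ge c\,e^{-L_N}e_M .$$
Letting $M\to\infty$ in Lemma 7 gives
$$P\Big(K\not\subset\bigcup_{k>N}A_k\Big)\le\sum_{k>N}v_k^2 .$$
The left side increases with $N$, while the right side tends to $0$. So the left side vanishes for every $N$. By (1), condition (i) fails. ∎

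### Proof of Corollary 2

Let $\mu$ be the product of the two regular measures. Then $\mu\otimes\mu\{\rho_n(z-z')\le1\}\le C\Lambda_n^{-a}S_n^{-b}$, so $[\Phi]_\mu\le1+C\,\Sigma(a,b)$.

Conversely, $T\times X$ meets at most $C\Lambda_n^aS_n^b$ cells of $\mathcal P_n$. By Cauchy–Schwarz, every probability measure $\mu$ on it has $\mathcal E_\infty(\mu)\ge c\,\Sigma(a,b)$. Now apply (6) and Theorem 1.

In the Brownian model on the circle, put $s=2a+b$. If $s>0$, then
$$\Sigma(a,b)\asymp\sum_nw_nn^{-s}\asymp\sum_nw_n\sum_{k\ge n}k^{-1-s}=\sum_k\frac{e^{L_k}-1}{k^{1+s}}.$$
The table is given by $(a,b)=(1,0)$ and $(1,1)$. ∎

### Proof of Theorem 3

For $0<s<m$, let $\Gamma\subset[0,1]^m$ be dyadic fractal percolation with retention probability $2^{-s}$, independent of $F$. We use three standard facts.

1. For a fixed $\sigma$-compact $E\subset[0,1]^m$, the probability $P(\Gamma\cap E\ne\emptyset)$ is positive if $\dim_HE>s$ and zero if $\dim_HE<s$ (Hawkes [H]; see also [P]).
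2. The number of surviving cubes in generation $j$, divided by $2^{j(m-s)}$, is a nonnegative martingale. So it is almost surely bounded.
3. Lebesgue measure on these cubes, multiplied by $2^{js}$, converges to a measure $\nu$ on $\Gamma$. It satisfies $E\nu(\Gamma)=1$ and $E[\nu\otimes\nu]\le C|x-y|^{-s}dx\,dy$.

Take $m=1$. If $\Sigma(1-s,d)<\infty$, fact 3 shows that $\nu\otimes\mathrm{Leb}$ has finite expected $\Phi$-energy, and is nonzero with positive probability.

If $\Sigma(1-s,d)=\infty$, use fact 2. The set $\Gamma\times\mathbb T^d$ meets at most $C_\Gamma\Lambda_n^{1-s}S_n^d$ cells of $\mathcal P_n$, with $C_\Gamma<\infty$ almost surely. As in Corollary 2, it carries no probability measure of finite energy.

Apply Theorem 1 conditionally on $\Gamma$. We find that $\Gamma$ meets $\{t:F_t\ne\emptyset\}$ with positive probability exactly when $\Sigma(1-s,d)<\infty$. This set of times is $\sigma$-compact by (1), and its dimension is almost surely constant by the zero–one law. Fact 1 now gives the first formula.

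For the second, take $m=d$, project $\Gamma$ to $\mathbb T^d$, and apply the same argument to $[0,1]\times\Gamma$. ∎

## 5. Proof of Theorem 4

Here $v_k\asymp1/k$. Call $(n_i,n_{i+1}]$ the $i$th block. If $k$ lies in it, the block contains at least $k/4$ integers of $[k/2,2k]$, and $L_j$ varies by $O(1)$ over that range. Hence
$$e^{L_k}/k\le CR_i\qquad(n_i<k\le n_{i+1}).\tag{8}$$
For a given $N$, write $J_n(t)=\mathbb T^d\setminus\bigcup_{N<k\le n}I_k(t)$.

### Part (a)

Put $u_n=\prod_{N<k\le n}(1-v_k)$ and $Y_n(t)=|J_n(t)|/u_n$. Then $Y_N=1$ and $1/u_n\le Ce^{L_n}\le Cn^C$. Constants in this part do not depend on $N$.

Let $\varepsilon_i=\sigma\sqrt{2^iR_i}$ and $N=n_{i_0}$. We choose an integer $q$ first, then $\sigma$, and finally $i_0$. In particular, $i_0$ will be so large that
$$\sum_{i\ge i_0}(\varepsilon_i+2^{-i})\le\tfrac12 .\tag{9}$$
Fix $i\ge i_0$ and write $m=n_{i+1}$.

*Discretizing time.* Take the grid of mesh $m^{-q}$ in $[0,1]$. For large $q$ and $i_0$, the following holds with probability at least $1-1/m$: every $t\in[0,1]$ has a grid time $t'$ with
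$$|Y_n(t)-Y_n(t')|\le 1/m\le2^{-i-1}\qquad(N\le n\le m).\tag{10}$$

In the Poisson model, the first $m$ processes have total update rate at most $Cm^{1+\alpha}$. Some grid interval contains two updates with probability at most $Cm^{2+2\alpha-q}$. If none does, every configuration of these processes also occurs at a grid time.

In the Brownian model, the left side of (10) is at most $Cm^C\sum_{k\le m}|U_k(t)-U_k(t')|$. Outside an event of probability $Cm^{q+1}\exp(-cm^{q/3})$, none of these processes moves more than $m^{-q/3}$ within a grid interval. This proves the assertion in both models.

*A fixed time.* At a fixed time, $(Y_k)$ is a martingale with
$$Y_k-Y_{k-1}=\frac{v_k|J_{k-1}|-|J_{k-1}\cap I_k|}{u_k}.$$
In block $i$ its increments are bounded by $v_k/u_k\le CR_i$, by (8). The conditional variance of the $k$th increment is at most
$$v_k^2|J_{k-1}|/u_k^2\le CY_{k-1}e^{L_k}/k^2 .$$
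On the event $Y_{n_i}\le2$, stop the martingale when it first differs from $Y_{n_i}$ by more than $\varepsilon_i$. The stopped martingale has total conditional variance at most $CR_i$ over the block.

Freedman's inequality [F] states that a martingale with increments bounded by $b$, and total conditional variance at most $V$, deviates by $\varepsilon$ with probability at most $2\exp(-\varepsilon^2/(2V+2b\varepsilon))$. Hence
$$P\big(Y_{n_i}\le2,\ |Y_{n_{i+1}}-Y_{n_i}|>\varepsilon_i\big)\le2e^{-c\sigma^22^i}\le2m^{-q-1},\tag{11}$$
provided $\sigma$ is large.

*Conclusion.* With probability at least $1-C\sum_{i\ge i_0}1/n_{i+1}$, for every $i\ge i_0$ the approximation (10) holds and the event in (11) occurs at no grid time. In that case, for every $t$, the bound $Y_{n_i}(t)\le3/2$ implies $Y_{n_i}(t')\le2$, and therefore
$$|Y_{n_{i+1}}(t)-Y_{n_i}(t)|\le\varepsilon_i+2^{-i}.$$
By (9) and induction, $\frac12\le Y_{n_i}(t)\le\frac32$ for all $i\ge i_0$ and all $t$. The decreasing compact sets $J_n(t)$ are then nonempty, so $F_t\ne\emptyset$ for all $t$. Let $i_0\to\infty$. ∎

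### Part (b)

Fix $N\ge4$ and an open interval $\Delta\subset[0,1]$. It suffices to prove
$$P\big(J_n(t)=\emptyset\text{ for some }n\text{ and some }t\in\Delta\big)=1.\tag{12}$$
Indeed, a finite open cover of the torus persists for a short time, by compactness and right-continuity. So (12), applied to all rational intervals, shows that the times at which $\bigcup_{k>N}I_k(t)=\mathbb T^d$ contain a dense open set. Intersect over $N$ and apply Baire's theorem.

To prove (12), we tilt the static law so that covering becomes certain. A second moment argument then shows that the dynamics reaches covering configurations.

Choose $\eta>0$ such that $e^{L_k}\ge k^{2\eta}$ for all $k$, and such that $\eta\le\alpha$ in the Poisson model. For a small $\kappa>0$, chosen in Step 3, and for $k$ in block $i$, set
$$c_k=\frac{\kappa\,2^ie^{L_k}}{k^2R_i},\qquad a_k=v_k\sqrt{c_ke^{L_k}} .$$
By (8), $c_k\to0$. Over block $i$, the $c_k$ sum to $\kappa2^i$, and the $a_k$ sum to at least $c\sqrt{\kappa2^iR_i}$. Thus $\sum a_k=\infty$. Fix $m>N$ so large that $c_k\le1$ and $k^{-\eta}\le1/4$ for all $k\ge m$.

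**Step 1: the tilted law.** For a static configuration $(y_k)_{k>N}$, put
$$J_n=\mathbb T^d\setminus\bigcup_{N<k\le n}(y_k+\ell_kB),\qquad G_k=\{y:(y+\ell_kB)\cap J_{k-1}\ne\emptyset\}.$$
If $k\ge m$ and $0<|G_k|\le k^{-\eta}$, define
$$\theta_k=\sqrt{\frac{c_k}{|G_k|}},\qquad g_k=\theta_k\,\frac{\mathbf 1_{G_k}-|G_k|}{1-|G_k|}.$$
Otherwise put $\theta_k=0$ and $g_k=0$. These objects depend only on the $y_j$ with $j<k$. We have $\theta_k|G_k|\le\frac12$, $g_k\ge-\frac23$, and $g_k=\theta_k$ on $G_k$. Moreover,
$$\int g_k=0,\qquad\|g_k\|_2^2\le2c_k,\qquad\|g_k\|_1^2\le4c_kk^{-\eta}.\tag{13}$$
Let $\widetilde P$ be the law under which $y_k$ has conditional density $1+g_k$ given its predecessors. Up to index $n$, its density with respect to the uniform product law is
$$Z_n=\prod_{N<k\le n}(1+g_k(y_k)).$$

**Step 2: $\widetilde P$-almost surely, some $J_n$ is empty.** Fix $n>N$, and partition $\mathbb T^d$ into at most $C/v_n$ cubes of diameter at most $c\ell_n$. For small $c$, (2) shows that for each $k<n$ the set of $y$ such that $y+\ell_kB$ contains a given cube has volume at least
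$$p_{k,n}=v_k-\tfrac12\ell_k^{d-1}\ell_n\ge\tfrac12v_k .$$
If the cube meets $J_{k-1}$, all these $y$ lie in $G_k$. The cube is then covered at step $k$ with conditional probability at least $(1+\theta_k)p_{k,n}$. Since $(1-p)e^p\le1$, the process
$$\mathbf 1\{\text{the cube meets }J_j\}\exp\Big(\sum_{N<k\le j}(1+\theta_k)p_{k,n}\Big),\qquad N\le j<n,$$
is a $\widetilde P$-supermartingale starting at $1$.

Put $\Theta_n=\sum_{N<k<n}\theta_kp_{k,n}$ and $X_n=|G_n|e^{L_n+\Theta_n}$. Since $\ell_nS_n\le C$, we have $\sum_{N<k<n}p_{k,n}\ge L_n-L_N-C$. Also, $|G_n|$ is at most $Cv_n$ times the number of cubes meeting $J_{n-1}$. Summing over cubes gives
$$\sup_n\widetilde E X_n\le Ce^{L_N}.\tag{14}$$

As $p_{k,n}$ increases with $n$, we have $\Theta_{n+1}-\Theta_n\ge\theta_nv_n/2$. A nonempty $G_n$ has volume at least $v_n$, so $\theta_nv_n\le\frac12$. Consequently, for every configuration,
$$\sum_{n>N}\theta_nv_ne^{-\Theta_n/2}\le8\sum_{n>N}\big(e^{-\Theta_n/2}-e^{-\Theta_{n+1}/2}\big)\le8.\tag{15}$$

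Suppose that no $J_n$ is empty, and fix $b>0$. If $n$ is large and $X_n\le b$, then $0<|G_n|\le bn^{-2\eta}\le n^{-\eta}$. For such $n$,
$$\theta_nv_ne^{-\Theta_n/2}=\frac{a_n}{\sqrt{X_n}}\ge\frac{a_n}{\sqrt b}.$$
By (15), $\sum a_n\mathbf 1\{X_n\le b\}<\infty$ for every $b$. Since $\sum a_n=\infty$, it follows that
$$\frac{\sum_{N<k\le n}a_kX_k}{\sum_{N<k\le n}a_k}\longrightarrow\infty .$$
By (14) and Fatou's lemma, this has probability zero. Hence $\widetilde P(J_n=\emptyset)\to1$.

**Step 3: the second moment in time.** Return to the dynamical model. Let $Z_n(t)$ be $Z_n$ evaluated at $y_k=U_k(t)$, and let $\tau=|t-s|\in(0,1]$. If $g,g'$ are deterministic functions satisfying (13), then
$$E\big[g(U_k(s))\,g'(U_k(t))\big]\le Cc_k\min\{1,k^{-\eta}\tau^{-d}\}.\tag{16}$$
Indeed, Cauchy–Schwarz always gives the bound $2c_k$. In the Brownian model, the expectation is also at most $C\tau^{-d/2}\|g\|_1\|g'\|_1$. In the Poisson model it equals $e^{-\lambda_k\tau}\int gg'$, and $e^{-\lambda_k\tau}\le C(\lambda_k\tau)^{-d}\le Ck^{-\alpha}\tau^{-d}$.

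Condition on the entire paths $U_j$ with $j<k$. This fixes the functions $g_k$ at both times, and $U_k$ is independent of these paths. Applying (13) and (16) successively for $k=n,n-1,\dots,m$ gives
$$E[Z_n(s)Z_n(t)]\le\psi_m(\tau):=\exp\Big(C\sum_{k\ge m}c_k\min\{1,k^{-\eta}\tau^{-d}\}\Big).$$
The sum in the exponent is at most
$$\kappa\sum_i2^i\min\{1,n_i^{-\eta}\tau^{-d}\}\le C\kappa\big(1+\log(1/\tau)\big).$$
To see the last bound, split the sum over $i$. The indices with $n_i^{\eta/2}\le\tau^{-d}$ have $\sum2^i\le C\log(1/\tau)$. The others contribute at most $\sum2^in_i^{-\eta/2}<\infty$.

These constants do not depend on $\kappa$ or $m$. Choose $\kappa$ so small that $\psi_m(\tau)\le C\tau^{-1/2}$ for all $m$. For each $\tau>0$ we also have $\psi_m(\tau)\to1$ as $m\to\infty$.

Finally, put
$$V_n=\frac1{|\Delta|}\int_\Delta Z_n(t)\mathbf 1\{J_n(t)=\emptyset\}\,dt .$$
By Step 2, $EV_n=\widetilde P(J_n=\emptyset)\to1$. Since $P(V_n>0)\ge(EV_n)^2/EV_n^2$, the probability in (12) is at least
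$$\Big(\frac1{|\Delta|^2}\int_\Delta\int_\Delta\psi_m(|t-s|)\,ds\,dt\Big)^{-1}.$$
The event in (12) does not depend on $m$. By dominated convergence, this lower bound tends to $1$ as $m\to\infty$. This proves (12). ∎
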